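# A short proof of the optimality of URE shrinkage for distributions with quadratic variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the theorem of Xie, Kou and Brown (2016) that minimizing an unbiased risk estimate (URE) yields an asymptotically optimal shrinkage estimator when the variance is a quadratic function of the mean. The existing proof reduces a supremum over monotone weights to a maximum of partial sums and then invokes Doob's martingale inequality. We replace both steps by one recursion and two telescoping sums. The resulting proof uses only the Cauchy–Schwarz and Markov inequalities, and it gives an explicit bound for every sample size. For location-scale and natural exponential families, we also verify the regularity conditions in a few lines, under weaker assumptions and without tail estimates.

## 1. Introduction

Shrinkage has been a central tool for estimating many means at once since the work of Stein (1956) and James and Stein (1961). A natural way to choose the amount of shrinkage is to minimize an unbiased estimate of the risk. Li (1986) studied this choice for ridge regression, and Beran and Dümbgen (1998) studied it for large convex classes of linear estimators. Xie, Kou and Brown (2012) applied it to heteroscedastic normal means, and Ma, Foster and Stine (2015) obtained finite-sample bounds for monotone shrinkage in Gaussian regression.

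Xie, Kou and Brown (2016), hereafter XKB, extended the theory to distributions with a quadratic variance function. Their main result, Theorems 2.1 and 2.2 of that paper, is that the URE is uniformly close to the loss over all monotone shrinkage rules, so that its minimizer is asymptotically optimal. Their proof rests on two outside results: an extreme-point reduction taken from Li (1986), and Doob's $L^2$ maximal inequality. Rosenman, Basse, Owen and Baiocchi (2020) use the same two tools, and the multivariate extension of Siapoutis, Richards and Sriperumbudur (2020), which includes rates of convergence, also relies on Doob's inequality. For regression and panel models, see Kou and Yang (2015) and Kwon (2023).

In this article we prove the theorem with neither tool. For independent centered variables $Z_k$, consider
$$Q_0=0,\qquad Q_k=(Q_{k-1}+Z_k)^+ .$$
One telescoping sum shows that $Q_p$ dominates $\sum_k b_kZ_k$ for all nondecreasing weights in $[0,1]$ at once. A second shows that $EQ_p^2\le\sum_k EZ_k^2$. The theorem then follows by expanding a square.

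The recursion is that of Lindley (1952), and squaring it is a device used by Kingman (1962). The bound on $EQ_p^2$ is essentially the independent case of an inequality of Newman and Wright (1981). The plan of comparing the URE with the loss and then deducing optimality is that of XKB. Our contribution is to apply the recursion directly to the shrinkage weights, which we have not seen done in this literature. It makes the proof shorter than the original even though nothing is now imported.

Section 2 states the main results. Sections 3 and 4 treat location-scale families and natural exponential families, and Section 5 summarizes. All proofs are in the Appendix, whose first three proofs form the complete argument for the main theorem.

## 2. Semiparametric estimation of means under a quadratic variance function

Let $Y_1,\dots,Y_p$ be independent, with $EY_i=\theta_i\in\Theta$ and
$$\operatorname{Var}(Y_i)=V(\theta_i)/\tau_i,\qquad V(\theta)=\nu_0+\nu_1\theta+\nu_2\theta^2 .$$
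The constants $\nu_0,\nu_1,\nu_2$ and $\tau_i>0$ are known, and $\tau_i+\nu_2\ne0$. Write
$$M_p=\max_{i\le p}|Y_i|,\qquad W_i=\frac{V(Y_i)}{\tau_i+\nu_2}.$$
Since $EV(Y_i)=V(\theta_i)+\nu_2\operatorname{Var}(Y_i)$, we have $EW_i=\operatorname{Var}(Y_i)$.

The estimators under study are $\hat\theta_i^{\mathbf b,\mu}=(1-b_i)Y_i+b_i\mu$, where $|\mu|\le M_p$ and the weights obey
$$\text{(MON)}\qquad b_i\in[0,1],\quad\text{and}\quad b_i\le b_j\ \text{ whenever }\tau_i\ge\tau_j .$$
Their loss and unbiased risk estimate are
$$l_p(\mathbf b,\mu)=\frac1p\sum_{i=1}^p\bigl(\hat\theta_i^{\mathbf b,\mu}-\theta_i\bigr)^2,\qquad
\operatorname{URE}(\mathbf b,\mu)=\frac1p\sum_{i=1}^p\bigl[b_i^2(Y_i-\mu)^2+(1-2b_i)W_i\bigr].$$
The semiparametric estimator of XKB uses a minimizer $(\hat{\mathbf b}^{\rm SM},\hat\mu^{\rm SM})$ of the URE subject to (MON) and $\mu\in[-M_p,M_p]\cap\Theta$. As in that paper, the minimizer is taken to exist.

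The regularity conditions of XKB are the following, with sums over $i\le p$:

- (A) $\sum_i\operatorname{Var}(Y_i)=O(p)$;
- (B) $\sum_i\theta_i^2\operatorname{Var}(Y_i)=O(p)$;
- (C) $\sum_i\operatorname{Var}(Y_i^2)=O(p)$;
- (D) the numbers $\alpha_i=\tau_i/(\tau_i+\nu_2)$ and $\beta_i=\nu_1/(\tau_i+\nu_2)$ are bounded in absolute value by a constant $c$;
- (E) $EM_p^2=O(p^{1-\varepsilon})$ for some $\varepsilon>0$.

In place of (E) we need only the weaker condition

- (E′) $EM_p^2=o(p)$.

Put
$$K_p=\frac1p\sum_{i=1}^p\bigl[\operatorname{Var}(Y_i)+\operatorname{Var}(\theta_iY_i)+\operatorname{Var}(Y_i^2)\bigr],\qquad
\Delta_p=\sup\bigl|\operatorname{URE}(\mathbf b,\mu)-l_p(\mathbf b,\mu)\bigr|,$$
where the supremum runs over (MON) and $|\mu|\le M_p$. Conditions (A)–(C) say exactly that $K_p$ is bounded. Our first theorem contains Theorem 2.1 of XKB.

**Theorem 2.1.** *Under (A)–(D), for every $p$,*
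$$E\Delta_p\le\sqrt{\frac{2K_p}{p}}\,\Bigl(3\sqrt{2c^2+4}+2\sqrt{EM_p^2}\Bigr).\tag{2.1}$$
*If (E′) also holds, and in particular if (E) holds, then $\Delta_p\to0$ in $L^1$ and in probability.*

The second theorem is the optimality statement, Theorem 2.2 of XKB.

**Theorem 2.2.** *Assume (A)–(D) and (E′). Let $(\hat{\mathbf b},\hat\mu)$ be any data-dependent pair satisfying (MON) and $|\hat\mu|\le M_p$. Suppose either that $\hat\mu\in\Theta$ or that $\Theta$ is an interval. Then*
$$\lim_{p\to\infty}P\bigl(l_p(\hat{\mathbf b}^{\rm SM},\hat\mu^{\rm SM})\ge l_p(\hat{\mathbf b},\hat\mu)+\varepsilon\bigr)=0\quad\text{for every }\varepsilon>0,$$
*and the risks satisfy*
$$\limsup_{p\to\infty}\bigl[El_p(\hat{\mathbf b}^{\rm SM},\hat\mu^{\rm SM})-El_p(\hat{\mathbf b},\hat\mu)\bigr]\le0 .$$

The requirement $\hat\mu\in\Theta$ is tacit in XKB. It is absent from their statement, but their proof begins by treating the competitor as feasible for the minimization. Theorem 2.2 covers this case for every $\Theta$, and it shows that the requirement can be dropped when $\Theta$ is an interval. It cannot be dropped for arbitrary $\Theta$.

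**Example 1.** Let $\Theta=\{-1,1\}$, $\theta_i=(-1)^i$, $\tau_i=1$ and $Y_i=\theta_i\pm2$ with independent fair signs, so that $V\equiv4$. Conditions (A)–(E) hold, and (MON) forces a common weight $b$. Uniformly in $b\in[0,1]$ and $\mu\in\Theta$, the loss is $4(1-b)^2+2b^2+o_P(1)\ge4/3+o_P(1)$. The choice $b=1$, $\mu=0\notin\Theta$ has loss $1$.

Condition (E′) is easy to check by the following standard bound [compare Aven (1985)].

**Lemma 2.3.** *Under (C), $EM_p^2=\max_{i\le p}EY_i^2+O(\sqrt p)$.*

The order $o(p)$ in (E′) is the best possible for Theorem 2.1.

**Example 2.** Let $Y_i\sim N(0,1)$ for odd $i$ and $Y_i\sim N(\sqrt i,1/i)$ for even $i$, with $V\equiv1$. Then (A)–(D) hold, and $EM_p^2=O(p)$ by Lemma 2.3. Taking $b_i\equiv1$ and $\mu=\pm M_p$ in identity (A.1) below gives
$$\Delta_p\ge\frac{2M_p}{p}\Bigl|\sum_i(Y_i-\theta_i)\Bigr| .$$
Here $M_p\ge\sqrt p/2$ with probability tending to one, and $p^{-1/2}\sum_i(Y_i-\theta_i)$ converges in law to $N(0,1/2)$. So $\Delta_p$ does not tend to zero in probability.

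### 2.1. Shrinkage toward the grand mean

When the center is fixed at $\bar Y=p^{-1}\sum_iY_i$, the unbiased risk estimate of XKB can be written as
$$\operatorname{URE}^G(\mathbf b)=\operatorname{URE}(\mathbf b,\bar Y)+\frac2{p^2}\sum_{i=1}^pb_iW_i .\tag{2.2}$$
Let $\hat{\mathbf b}^{\rm SG}$ minimize it subject to (MON), and let $\Delta_p^G$ be the supremum of $|\operatorname{URE}^G(\mathbf b)-l_p(\mathbf b,\bar Y)|$ over (MON). Because $|\bar Y|\le M_p$, Theorems 2.3 and 2.4 of XKB follow from the case already treated.

**Theorem 2.4.** *Under (A)–(D) and (E′), $\Delta_p^G\to0$ in $L^1$ and in probability. Both conclusions of Theorem 2.2 hold for $(\hat{\mathbf b}^{\rm SG},\bar Y)$ against any $(\hat{\mathbf b},\bar Y)$ satisfying (MON).*

## 3. Estimation of means in location-scale families

Let $Y_i=\theta_i+U_i/\sqrt{\tau_i}$, where the $U_i$ are i.i.d. with mean zero and variance $\nu_0$. In this case $\nu_1=\nu_2=0$.

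**Lemma 3.1.** *Conditions (A)–(D) and (E′) hold if*

1. $\sum_i\tau_i^{-2}=O(p)$;
2. $\sum_i\theta_i^2/\tau_i=O(p)$;
3. $\max_{i\le p}\theta_i^2=o(p)$;
4. $EU_1^4<\infty$.

Theorems 2.1, 2.2 and 2.4 therefore apply. Lemma 3.1 of XKB has the same first two conditions. Its other two are stronger: $\sum_i|\theta_i|^{2+\varepsilon}=O(p)$ for some $\varepsilon>0$, and $P(|U_1|>t)=O(t^{-a})$ for some $a>4$. Kou and Yang (2015) also avoid tail conditions, in a regression setting with a different constraint on the center.

## 4. Estimation of means in natural exponential families with quadratic variance

### 4.1. Semiparametric estimators

Suppose that $Y_i$ belongs to a natural exponential family with variance function $V/\tau_i$. In the non-Gaussian cases, $V$ has degree $d=1$ (Poisson) or $d=2$ (binomial, negative binomial, gamma and generalized hyperbolic secant); see Morris (1982). One statement covers all five.

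**Lemma 4.1.** *If $\inf_i\tau_i>0$, $\inf_i(\tau_i+\nu_2)>0$ and $\sum_i|\theta_i|^{2+d}=O(p)$, then (A)–(E) hold.*

Each row of Table 1 of XKB implies these hypotheses. In particular, their condition $\inf_i\tau_i\theta_i>0$ for the Poisson family is not needed.

### 4.2. Parametric estimators

Conjugate priors lead to the weights $b_i=\gamma/(\tau_i+\gamma)$ with $0\le\gamma\le\infty$. These obey (MON), so the uniform approximations of Section 2 apply to them. Our optimality proofs compare the minimizer only with points that have the competitor's own weight vector. They therefore remain valid when the minimizer and the competitor are both restricted to these weights. This gives the four theorems in Section 4.2 of XKB.

## 5. Summary

The difference between the URE and the loss is affine in the weights, and its coefficients are built from independent centered variables. Lindley's recursion bounds such an expression for all monotone weights at once, using second moments only. This proves the optimality of URE shrinkage without an extreme-point argument or martingale theory. In the standard families the remaining condition on $\max_i|Y_i|$ reduces to a condition on $\max_iEY_i^2$, so no large deviation estimates are needed either.

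## Appendix: Proofs

For $z\in\mathbb R^p$, define
$$N(z)=\sup\Bigl\{\Bigl|\sum_{k=1}^pb_kz_k\Bigr|:\ 0\le b_1\le\dots\le b_p\le1\Bigr\}.$$

**Lemma A.1.** *If $Z_1,\dots,Z_p$ are independent with mean zero and finite variance, then $EN(Z)^2\le2\sum_kEZ_k^2$.*

**Proof.** Let $Q_0=0$ and $Q_k=(Q_{k-1}+Z_k)^+$. For any weights $0=b_0\le b_1\le\dots\le b_p\le1$,
$$b_kZ_k\le b_k(Q_k-Q_{k-1})\le b_kQ_k-b_{k-1}Q_{k-1}.$$
Since $Z_k$ is centered and independent of $Q_{k-1}$,
$$EQ_k^2\le E(Q_{k-1}+Z_k)^2=EQ_{k-1}^2+EZ_k^2 .$$
Summing each display over $k$ gives $\sum_kb_kZ_k\le Q_p$ and $EQ_p^2\le\sum_kEZ_k^2$. If $Q_p'$ is built in the same way from $-Z$, then $N(Z)^2\le Q_p^2+Q_p'^2$. ∎

**Proof of Theorem 2.1.** Relabel so that $\tau_1\ge\dots\ge\tau_p$. Then (MON) implies $0\le b_1\le\dots\le b_p\le1$. Put
$$X_i=Y_i-\theta_i,\qquad \xi_i=W_i-X_i^2,\qquad \eta_i=X_iY_i-W_i .$$
Each is a function of $Y_i$ alone. Each has mean zero, because $EW_i=EX_i^2=EX_iY_i=\operatorname{Var}(Y_i)$. Squaring $\hat\theta_i^{\mathbf b,\mu}-\theta_i=X_i-b_i(Y_i-\mu)$ gives
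$$p\bigl[\operatorname{URE}(\mathbf b,\mu)-l_p(\mathbf b,\mu)\bigr]=\sum_i\xi_i+2\sum_ib_i\eta_i-2\mu\sum_ib_iX_i ,\tag{A.1}$$
and hence $p\Delta_p\le N(\xi)+2N(\eta)+2M_pN(X)$.

Up to additive constants, $\xi_i$ and $\eta_i$ are linear combinations of $(Y_i,\theta_iY_i,Y_i^2)$, with coefficients $(\beta_i,2,-\alpha_i)$ and $(-\beta_i,-1,\alpha_i)$, respectively. By Cauchy–Schwarz, $\sum_iE\xi_i^2$ and $\sum_iE\eta_i^2$ are each at most $(2c^2+4)pK_p$. Also $\sum_iEX_i^2\le pK_p$. Lemma A.1 and Cauchy–Schwarz now give
$$pE\Delta_p\le3\sqrt{2(2c^2+4)pK_p}+2\sqrt{EM_p^2}\,\sqrt{2pK_p},$$
which is (2.1). Under (E′) the right side of (2.1) tends to zero, and convergence in probability follows by Markov's inequality. ∎

**Proof of Theorem 2.2.** If $\hat\mu\in\Theta$, then
$$l_p(\hat{\mathbf b}^{\rm SM},\hat\mu^{\rm SM})\le\operatorname{URE}(\hat{\mathbf b}^{\rm SM},\hat\mu^{\rm SM})+\Delta_p\le\operatorname{URE}(\hat{\mathbf b},\hat\mu)+\Delta_p\le l_p(\hat{\mathbf b},\hat\mu)+2\Delta_p ,\tag{A.2}$$
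and both conclusions follow from Theorem 2.1. This completes the case proved by XKB.

For the extension, let $\Theta$ be an interval, and let $\mu'$ be the point nearest to $\hat\mu$ in the closure of $\Theta\cap[-M_p,M_p]$. Since $|\hat\mu|\le M_p$, it is also the nearest point in the closure of $\Theta$. Thus $|\theta_i-\mu'|\le|\theta_i-\hat\mu|$ for all $i$, and writing $Y_i=\theta_i+X_i$ gives
$$\operatorname{URE}(\hat{\mathbf b},\mu')-\operatorname{URE}(\hat{\mathbf b},\hat\mu)\le\frac2p(\hat\mu-\mu')\sum_i\hat b_i^2X_i\le2\Delta_p .$$
For the last step, note that the weights $\hat b_i^2$ obey (MON), and that by (A.1) the middle expression is a difference of two values of $\operatorname{URE}-l_p$ at these weights. By continuity, the minimum of the URE is at most $\operatorname{URE}(\hat{\mathbf b},\mu')$. So the outer inequality of (A.2) holds with $4\Delta_p$ in place of $2\Delta_p$. ∎

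**Proof of Lemma 2.3.** Clearly $EM_p^2\ge\max_iEY_i^2$. In the other direction,
$$M_p^2\le\max_iEY_i^2+\Bigl[\sum_i(Y_i^2-EY_i^2)^2\Bigr]^{1/2},$$
and the last term has mean at most $[\sum_i\operatorname{Var}(Y_i^2)]^{1/2}=O(\sqrt p)$. ∎

**Proof of Theorem 2.4.** Since $|\bar Y|\le M_p$ and $W_i=X_i^2+\xi_i$, equation (2.2) gives
$$\Delta_p^G\le\Delta_p+\frac2{p^2}\Bigl[\sum_iX_i^2+N(\xi)\Bigr].$$
The last term has mean $O(1/p)$, so $E\Delta_p^G\to0$. Optimality follows as in (A.2), with $\operatorname{URE}^G$ and $\Delta_p^G$. ∎

The last two proofs use the bound
$$\operatorname{Var}(Y_i^2)=\operatorname{Var}(2\theta_iX_i+X_i^2)\le8\theta_i^2\operatorname{Var}(Y_i)+2EX_i^4 .\tag{A.3}$$

**Proof of Lemma 3.1.** Here $\operatorname{Var}(Y_i)=\nu_0/\tau_i$ and $EX_i^4=EU_1^4/\tau_i^2$. Hypothesis 1 and Cauchy–Schwarz give (A), hypothesis 2 gives (B), and (A.3) then gives (C). Condition (D) holds with $c=1$. Finally, hypotheses 1 and 3 give $\max_iEY_i^2\le\max_i\theta_i^2+O(\sqrt p)=o(p)$, so (E′) follows from Lemma 2.3. ∎

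**Proof of Lemma 4.1.** In a natural exponential family with variance function $V/\tau$, the cumulants satisfy $\kappa_2=V/\tau$ and $\kappa_{r+1}=(V/\tau)\,\mathrm d\kappa_r/\mathrm d\theta$ [Morris (1982)]. With $V$ and $V'$ evaluated at $\theta_i$, it follows that
$$EX_i^4=\kappa_4+3\kappa_2^2=\frac{V\,(V'^2+2\nu_2V)}{\tau_i^3}+\frac{3V^2}{\tau_i^2}.$$
Thus $\operatorname{Var}(Y_i)$, $\theta_i^2\operatorname{Var}(Y_i)$ and $EX_i^4$ are polynomials in $\theta_i$ of degree at most $2+d$, with coefficients bounded in $i$. Each is therefore at most a constant times $1+|\theta_i|^{2+d}$. Together with (A.3), this gives (A)–(C).

Condition (D) holds because $\alpha_i=1-\nu_2/(\tau_i+\nu_2)$ and $\inf_i(\tau_i+\nu_2)>0$. Finally, $\max_iEY_i^2=O(1+\max_i\theta_i^2)=O(p^{2/3})$, so (E) follows from Lemma 2.3. ∎
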